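\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The constant mean curvature isometric immersions of a surface, from one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smyth and Tinaglia proved that the isometric immersions of an oriented surface into $\R^3$ with a given constant mean curvature $H$ form, up to congruence, a finite set or a circle. They also proved that in the second case all forces vanish, and all torques too if $H\neq0$. We give a short proof of the whole theorem (Theorem~\ref{main}). The immersions are obtained from one linear equation, whose coefficients are $H\,dx$ and the force form. The Picard series of this equation gives the alternative because it converges, and its first two terms give the force and the torque.
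\end{abstract}

\section{Introduction}

Bonnet asked how far a surface in $\R^3$ is determined by its metric and its mean curvature. For a simply-connected surface of constant mean curvature the answer is classical \cite{Bon,Law}. Rotating the trace-free part of the second fundamental form produces a periodic family of isometric immersions, the \emph{associates}, and there are no others with the same mean curvature. On a surface with topology an associate may fail to close up. Smyth and Tinaglia \cite{ST} described the set of associates that do close up, and our aim is a simpler proof of their theorem.

Let $M$ be a connected oriented Riemannian surface, with complex structure $J$, and let $x\colon M\to\R^3$ be an isometric immersion with constant mean curvature $H$ for its oriented normal. The \emph{force form} and the \emph{torque form} of $x$ are
\begin{equation}\label{forms}
\omega=Hx\times dx+dx\circ J,\qquad
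\sigma=\tfrac23Hx\times(x\times dx)+x\times(dx\circ J).
\end{equation}
Their integrals $W(\gamma)=\int_\gamma\omega$ and $T(\gamma)=\int_\gamma\sigma$ are the \emph{force} and \emph{torque} of a cycle $\gamma$; see \cite{KKS,ST}. A \emph{congruence} is an element of the group $SE(3)$ of orientation-preserving isometries of $\R^3$.

\begin{theorem}[Smyth--Tinaglia]\label{main}
The congruence classes of isometric immersions $M\to\R^3$ with mean curvature $H$ form a finite set or a circle.

In the second case $W(\gamma)=0$ for every cycle $\gamma$, and if $H\neq0$ then also $T(\gamma)=0$.
\end{theorem}

Here ``a circle'' means that a smooth $2\pi$-periodic family $x_t$, with $x_0=x$, meets each class exactly once per period.

The proof in \cite{ST} has two separate halves. For the alternative, the associates are constructed on the universal cover by the fundamental theorem of surface theory, and the action of the deck group on them is studied. For the force and torque, the integrability conditions of a general isometric deformation are derived, solved for the associate deformation, and used to compute its first two variations.

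We replace both halves by one observation: the congruence that carries a frame of $x$ to a suitably turned frame of an associate satisfies an explicit linear equation on $M$ itself (Lemma~\ref{linear}). The holonomy of this equation around a loop $\gamma$ is an entire function of the angle $t$ of the associate. If the loop starts at the origin of $\R^3$, the translation part of the holonomy is
\[
t\,W(\gamma)+\tfrac32Ht^2\,T(\gamma)+O(t^3).
\]
The theorem follows at once. We use only the Hopf differential, linear ordinary differential equations and the identity theorem. There is no deformation theory, covering space or existence theorem for surfaces. No integrability condition is checked, not even that $\omega$ and $\sigma$ are closed, and $H=0$ is not a separate case.

Several ingredients come from earlier work. Lemma~\ref{bonnet} is Bonnet's, with its usual proof. Comparing isometric surfaces by a field of congruences is the classical method of rolling, due to Ribaucour, Darboux and Bianchi (see \cite{Din}). Deducing the alternative from analyticity in $t$ is the idea used in \cite{ST}, where the combination $3H\sigma$ also appears, in the second variation. Ramanathan \cite{Ram} and Bobenko--Umehara \cite{BU} had earlier proved finiteness theorems for compact surfaces, and analogues of the alternative in higher codimension are in \cite{Vla,PV}.

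For $H\neq0$, the rotation part of our equation is a form of the standard family of flat connections of the surface \cite{CLP}. In that theory the associates are recovered by the Sym--Bobenko formula \cite{Bob}, and the force is known to be the second-order coefficient of the monodromy \cite{KS,KMS}. Expanding such a monodromy to obtain conserved quantities goes back to L\"uscher and Pohlmeyer \cite{LP}. What we add is the translation part, written in terms of $\omega$. It takes the place of the Sym--Bobenko formula, and it puts the force at first order and the torque at second.

The proof occupies \S\S\,2--4. In \S\,5 the same equation gives a quantitative form of the force obstruction.

\section{Pairs of isometric immersions}

Let $x\colon M\to\R^3$ be any isometric immersion, with oriented unit normal $\xi$ and second fundamental form $A$, so that
\[
\xi\times dx=dx\circ J,\qquad d\xi=-dx\circ A.
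\]
The tangential part of $X(dx(Y))$ is $dx(\nabla_XY)$, where $\nabla$ is the Levi-Civita connection. For $v\in\R^3$ we write $[v]$ for the skew matrix $w\mapsto v\times w$.

Fix $t\in\R$. The rotation $e^{tJ}=\cos t\,I+\sin t\,J$ of $TM$ is parallel. A smooth map $y\colon M\to\R^3$ is an isometric immersion if and only if
\begin{equation}\label{R}
dy=R\,dx\circ e^{tJ}
\end{equation}
for a smooth map $R\colon M\to SO(3)$. The oriented normal of $y$ is then $R\xi$.

\begin{lemma}\label{rolling}
If \eqref{R} holds and $B$ is the second fundamental form of $y$, then
\[
R^{-1}dR=\bigl[dx\circ J(A-e^{tJ}B)\bigr].
\]
\end{lemma}

\begin{proof}
Write $R^{-1}dR=[\beta]$. Differentiating \eqref{R} gives
\[
R^{-1}X(dy(Y))=\beta(X)\times dx(e^{tJ}Y)+X\bigl(dx(e^{tJ}Y)\bigr).
\]
The left side and the last term have the same tangential part, $dx(e^{tJ}\nabla_XY)$. So $\beta(X)\times dx(e^{tJ}Y)$ is normal for every $Y$. Hence $\beta$ is tangential, that is, $\beta=\xi\times(\beta\times\xi)$. Finally, $d(R\xi)=-dy\circ B$ reads $\beta\times\xi=dx\circ(A-e^{tJ}B)$.
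\end{proof}

\section{The associates as solutions of a linear equation}

From now on $x$ has constant mean curvature $H$. An \emph{associate of angle $t$} is an isometric immersion of $M$ with second fundamental form
\[
A_t=HI+e^{-tJ}(A-HI).
\]
(Our $t$ has the opposite sign to that of \cite{ST}.) Every associate has mean curvature $H$.

\begin{lemma}[Bonnet]\label{bonnet}
Every isometric immersion of $M$ with mean curvature $H$ is an associate of $x$.
\end{lemma}

\begin{proof}
Let $B$ be its second fundamental form. In a complex coordinate $w$, with metric $e^{2\rho}|dw|^2$, the symmetric trace-free operators $A-HI$ and $B-HI$ have the form $\zeta\mapsto a\bar\zeta$ and $\zeta\mapsto b\bar\zeta$. The Gauss equation gives $|a|^2=H^2-K=|b|^2$, where $K$ is the curvature of $M$. The Codazzi equation says that the Hopf differentials $e^{2\rho}\bar a\,dw^2$ and $e^{2\rho}\bar b\,dw^2$ are holomorphic \cite{Hop}. Either both vanish identically and $B=A$, or their quotient $\bar b/\bar a$ is a meromorphic function on $M$ of modulus one. In that case it is a constant $e^{it}$, and $B=A_t$.
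\end{proof}

We write a congruence $q\mapsto Rq+z$ as a $4\times4$ matrix $g$, and define a 1-form $\alpha$ with values in the Lie algebra of $SE(3)$ and an endomorphism $L_t$ of $TM$:
\begin{gather*}
g=\begin{pmatrix}R&z\\0&1\end{pmatrix},\qquad
\alpha=\begin{pmatrix}H[dx]&\omega\\0&0\end{pmatrix},\\
L_t=J(I-e^{tJ})=\sin t\,I+(1-\cos t)J.
\end{gather*}
Our equation for a map $g\colon M\to SE(3)$ is $dg=g\,(\alpha\circ L_t)$, that is,
\begin{equation}\label{E}
dR=HR\,[dx\circ L_t],\qquad dz=R\,\omega\circ L_t.
\end{equation}

\begin{lemma}\label{linear}
The associates of angle $t$ are exactly the maps $y=Rx+z$, where $g\colon M\to SE(3)$ solves \eqref{E}.
\end{lemma}

\begin{proof}
Let $g\colon M\to SE(3)$ be smooth and put $y=Rx+z$. If the first equation in \eqref{E} holds then, by \eqref{forms} and $I+JL_t=e^{tJ}$,
\[
dy=R\bigl(dx-Hx\times(dx\circ L_t)\bigr)+dz
=R\,dx\circ e^{tJ}+(dz-R\,\omega\circ L_t).
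\]
So \eqref{E} is equivalent to its first equation together with \eqref{R}. Given \eqref{R}, Lemma~\ref{rolling} turns the first equation into $A-e^{tJ}B=H(I-e^{tJ})$, which is $B=A_t$. Finally, every isometric immersion $y$ satisfies \eqref{R} for some $R$, and we may take $z=y-Rx$.
\end{proof}

\section{Force and torque as coefficients of the holonomy}

Fix $p_0\in M$. For a piecewise smooth path $\gamma\colon[0,1]\to M$ starting at $p_0$, solve $\dot g=g\,\alpha(L_t\dot\gamma)$ with $g(0)=I$, and let $g_\gamma(t)\in SE(3)$ be the final value. It is given by the Picard series
\begin{equation}\label{picard}
g_\gamma(t)=I+\sum_{n\geq1}\ \int\limits_{0<s_1<\dots<s_n<1}
\alpha\bigl(L_t\dot\gamma(s_1)\bigr)\cdots\alpha\bigl(L_t\dot\gamma(s_n)\bigr)\,ds_1\cdots ds_n .
\end{equation}
The $n$th term is a trigonometric polynomial in $t$. For $t$ in a bounded subset of $\mathbb{C}$ its norm is at most $(C|t|)^n/n!$, with $C$ independent of $n$. Hence $g_\gamma$ is an entire function of $t$, and the terms with $n\geq3$ contribute $O(t^3)$.

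Any solution of \eqref{E} satisfies $g(\gamma(1))=g(p_0)\,g_\gamma(t)$. So two solutions differ by a constant left factor, and by Lemma~\ref{linear} \emph{two associates of the same angle are congruent}.

The same formula shows that a solution can exist only if $g_\gamma(t)=I$ for all loops $\gamma$ at $p_0$. Conversely, if this holds then for an arbitrary path $g_\gamma(t)$ depends only on the endpoint, and so defines a map $g_t\colon M\to SE(3)$. This map is smooth, because solutions of ordinary differential equations depend smoothly on parameters. It solves \eqref{E}, because it does so along every path. Thus the set of angles for which an associate exists is
\begin{equation}\label{S}
S=\{t\in\R/2\pi\Z \mid g_\gamma(t)=I\text{ for every loop $\gamma$ at $p_0$}\}.
\end{equation}

\begin{lemma}\label{expansion}
Let $\gamma$ be a loop at $p_0$ and put $c=x(p_0)$. The translation part of $g_\gamma(t)$ is
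\[
z_\gamma(t)=t\,W(\gamma)+\tfrac12Ht^2\bigl(3\,T(\gamma)-2\,c\times W(\gamma)\bigr)+O(t^3).
\]
\end{lemma}

\begin{proof}
We have $L_t=tI+\frac12t^2J+O(t^3)$, and the translation part of $\alpha(X)\alpha(Y)$ is $H\,dx(X)\times\omega(Y)$. Take the terms $n=1,2$ of \eqref{picard}, and in the second carry out the integration over $s_1$. This gives
\[
z_\gamma(t)=t\int_\gamma\omega+\frac{t^2}{2}\int_\gamma\bigl(\omega\circ J+2H(x-c)\times\omega\bigr)+O(t^3).
\]
By \eqref{forms},
\[
\omega\circ J+2Hx\times\omega=2H^2x\times(x\times dx)+3Hx\times(dx\circ J)-dx=3H\sigma-dx,
\]
and $\int_\gamma dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bonnet} we have to count associates. If $A\equiv HI$, they all have angle $0$, so there is just one class. Otherwise the tensors $A_t$, $t\in\R/2\pi\Z$, are distinct. Congruences preserve the second fundamental form, so the classes then correspond bijectively to the points of $S$.

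Suppose that $S$ is infinite. Then it has an accumulation point, and the identity theorem gives $g_\gamma(t)=I$ for all $t$ and all loops $\gamma$ at $p_0$. By \eqref{S}, $S$ is the whole circle. The solutions $g_t=(R_t,z_t)$ constructed above depend smoothly and periodically on $t$, and $g_0=I$, so $x_t=R_tx+z_t$ is the required family.

Moreover $z_\gamma\equiv0$, so Lemma~\ref{expansion} gives first $W(\gamma)=0$ and then $HT(\gamma)=0$, for every loop at $p_0$. Hence $\omega$ and $H\sigma$ are exact, and their integrals over all cycles vanish.
\end{proof}

\begin{remark}
If $H=0$, the series \eqref{picard} stops at $n=1$, and for a loop $g_\gamma(t)$ is the translation by $\sin t\,W(\gamma)$. This recovers a familiar fact about minimal surfaces: $S$ is the whole circle if all forces vanish, and $S=\{0,\pi\}$ otherwise.
\end{remark}

\section{An application}

By Theorem~\ref{main}, a cycle of nonzero force leaves only finitely many associates. Equation \eqref{E} also restricts their angles.

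\begin{proposition}\label{bound}
If $x$ has an associate of angle $t\in(0,2\pi)$, then every closed curve $\gamma$ in $M$, of length $\ell$, satisfies
\[
\bigl|\cot\tfrac t2\bigr|\,|W(\gamma)|\leq\tfrac34|H|\ell^2+\tfrac16H^2\ell^3 .
\]
\end{proposition}

\begin{proof}
Parametrize $\gamma$ by arc length $s\in[0,\ell]$ and put $\delta=\min(s,\ell-s)$. Translating $x$ does not change $W$, so we may assume $x(\gamma(0))=0$. Take a solution of \eqref{E} with $R(\gamma(0))=I$. Since $L_t=2\sin\frac t2\,e^{tJ/2}$, along $\gamma$ we have
\[
|x|\leq\delta,\qquad \|R-I\|\leq2|H|\,\delta\sin\tfrac t2,\qquad |\omega(X)|\leq(1+|H|\delta)|X|.
\]
Now $\int_\gamma dz=0$ gives $\int_\gamma R\,\omega\circ e^{tJ/2}=0$, that is,
\[
\cos\tfrac t2\,W(\gamma)=-\sin\tfrac t2\int_\gamma Hx\times(dx\circ J)-\int_\gamma(R-I)\,\omega\circ e^{tJ/2}.
\]
The right side has norm at most $\sin\frac t2\int_0^\ell(3|H|\delta+2H^2\delta^2)\,ds$. Since $\int_0^\ell\delta\,ds=\ell^2/4$ and $\int_0^\ell\delta^2\,ds=\ell^3/12$, the result follows.
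\end{proof}

In particular, if $M$ contains closed curves $\gamma_n$ with lengths $\ell_n\to0$ and $|W(\gamma_n)|/\ell_n^2\to\infty$, then $S\subset\{0,\pi\}$. The waists of shrinking catenoidal necks are such curves, since for them $|W(\gamma_n)|/\ell_n\to1$. Smyth and Tinaglia reach this conclusion for catenoidal necks by a limit argument, in the proof of Theorem~5.5 of the arXiv version of \cite{ST}.

\begin{thebibliography}{99}

\bibitem{Bob} A.~I. Bobenko, \emph{Exploring surfaces through methods from the theory of integrable systems. Lectures on the Bonnet problem}, arXiv:math/9909003.

\bibitem{BU} A.~I. Bobenko and M.~Umehara, \emph{Monodromy of isometric deformations of CMC surfaces}, Hiroshima Math. J. \textbf{31} (2001), 291--297.

\bibitem{Bon} O.~Bonnet, \emph{M\'emoire sur la th\'eorie des surfaces applicables sur une surface donn\'ee}, J. \'Ecole Polytech. \textbf{42} (1867).

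\bibitem{CLP} E.~Carberry, K.~Leschke and F.~Pedit, \emph{Darboux transforms and spectral curves of constant mean curvature surfaces revisited}, arXiv:1104.1504.

\bibitem{Din} I.~Dinca, \emph{On Bianchi's B\"acklund transformation of quadrics}, arXiv:1110.5474.

\bibitem{Hop} H.~Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. \textbf{1000}, Springer, 1983.

\bibitem{KMS} M.~Kilian, E.~Mota and N.~Schmitt, \emph{Constant mean curvature trinoids with one irregular end}, arXiv:1808.05491.

\bibitem{KS} M.~Kilian and N.~Schmitt, \emph{Constant mean curvature cylinders with irregular ends}, arXiv:1106.5852.

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{Law} H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

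\bibitem{LP} M.~L\"uscher and K.~Pohlmeyer, \emph{Scattering of massless lumps and non-local charges in the two-dimensional classical non-linear $\sigma$-model}, Nuclear Phys. B \textbf{137} (1978), 46--54.

\bibitem{PV} K.~Polymerakis and Th.~Vlachos, \emph{On the moduli space of isometric surfaces with the same mean curvature in 4-dimensional space forms}, arXiv:1610.07291.

\bibitem{Ram} J.~Ramanathan, \emph{Rigidity of minimal surfaces in $S^3$}, Manuscripta Math. \textbf{60} (1988), 417--422.

\bibitem{ST} B.~Smyth and G.~Tinaglia, \emph{The number of constant mean curvature isometric immersions of a surface}, Comment. Math. Helv. \textbf{88} (2013), 163--183; arXiv:0811.1231.

\bibitem{Vla} Th.~Vlachos, \emph{Isometric deformations of minimal surfaces in $S^4$}, arXiv:1202.6503.

\end{thebibliography}

\end{document}
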